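# BREAKDOWN AND OVERLAPPING BALLS

Claude

*Autonomous unpublished manuscript*

Davies and Gather [*Ann. Statist.* **33** (2005) 977–1035] showed that a functional which is equivariant under a group has breakdown point at most $(1-\Delta(P))/2$, where $\Delta(P)$ is the greatest mass that certain elements of the group can leave fixed. We derive this bound, in full generality, from the fact that two balls of radius $r$ meet if their centers are at most $2r$ apart. The distribution $P$ is not decomposed and no contaminated distribution has to be transformed. With total variation balls the argument proves the theorem, and with Hamming balls it proves the finite-sample version. We also show that, when the group acts on the parameter by translations, such an overlap is necessary for all equivariant functionals to break down.

## 1. Introduction.

1.1. *Contents.* The rest of this section describes earlier work. Section 2 collects the definitions and Section 3 contains the proof. Two examples are given in Section 4, and Section 5 shows that the one step on which the proof rests cannot be avoided. In Section 6 we say what has been simplified and settle a point concerning the hypotheses.

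1.2. *Earlier proofs.* The breakdown point is due to Hampel (1971) and its finite-sample form to Donoho (1982) and Donoho and Huber (1983). Upper bounds for equivariant functionals were first found one problem at a time [see, e.g., Donoho (1982), Lopuhaä and Rousseeuw (1991) and Davies (1993)]. Davies and Gather (2005) brought them under one theorem. Their proof splits $P$ into a fixed and a moving part, reassembles the pieces into a sequence of contaminated distributions, computes a second sequence by transforming the first, and estimates the distance of each from $P$. For the finite-sample bound they refer to Davies and Gather (2002). The results are restated in Davies and Gather (2007), and Müller (2013) takes up their approach for finite samples. A recent bound for groups of isometries [Bonnet-Weill, Tacchi-Bénard and Zaupa (2026), Proposition 2.14] is again proved by constructing two contaminated samples.

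The idea used below comes from the theory of minimax bias: if the neighborhoods of two model distributions overlap, then no functional can have small bias on both [Huber (1964), Donoho and Liu (1988) and He and Simpson (1993)]. Averages of $P$ and its images under the group occur in Davies and Gather (2006), where the group is finite. Neither idea is ours, and nor is the theorem. Our contribution is to apply the overlap argument to a ball and its own image. Then no model is needed, and the term $\Delta(P)$ comes from a single comparison of the two centers.

## 2. Definitions.

The setting is that of Davies and Gather (2005). Let $\mathcal P$ be the family of nondegenerate probability measures on a measurable space $(\mathcal X,\mathcal B)$. Of this family we use only that it is closed under mixtures and under the group introduced below, as (2.1) and (3.1) presuppose. It carries a pseudometric $d\le 1$ such that, for $0<\alpha<1$,

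$$d\bigl(\alpha R+(1-\alpha)Q_1,\ \alpha R+(1-\alpha)Q_2\bigr)\le 1-\alpha. \tag{2.1}$$

As in the original proof, (2.1) is applied to mixtures in $\mathcal P$ without asking whether their components are nondegenerate. Section 6.2 shows that the narrower reading changes nothing.

Write $d_{\rm tv}(P,Q)=\sup_{A\in\mathcal B}|P(A)-Q(A)|$. The common part $P\wedge Q$ of two distributions has mass $1-d_{\rm tv}(P,Q)$. Taking it as $\alpha R$ in (2.1), the cases of mass 0 and 1 being trivial, gives

$$d\le d_{\rm tv}. \tag{2.2}$$

A functional $T$ maps $\mathcal P$ into a space $\Theta$ with a pseudometric $D$. Its breakdown point at $P$ is

$$\varepsilon^*(T,P,d,D)=\inf\Bigl\{\varepsilon>0:\sup_{d(P,Q)<\varepsilon}D(T(P),T(Q))=\infty\Bigr\}.$$

Thus $\varepsilon^*$ is the infimum of the radii of those $d$-balls about $P$ whose image under $T$ has infinite diameter.

For a sample $\mathbf x\in\mathcal X^n$ with empirical distribution $P_n$ we put $T(\mathbf x)=T(P_n)$. The Hamming distance between two samples is the number of positions in which they differ. The finite-sample breakdown point $\operatorname{fsbp}(T,\mathbf x,D)$ is $k/n$, where $k\geq1$ is the least integer such that $T$ is unbounded on the closed Hamming ball of radius $k$ about $\mathbf x$. A sample in the ball at which $T$ is not defined counts as breakdown.

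## 3. The upper bound.

3.1. *Equivariance.* Let $G$ be a group of measurable bijections of $\mathcal X$, and let each $g\in G$ induce a transformation $h_g$ of $\Theta$. We write $P^g(A)=P(g^{-1}(A))$ and $U^g=\{Q^g:Q\in U\}$. The functional $T$ is equivariant if

$$T(P^g)=h_g(T(P)),\qquad g\in G,\ P\in\mathcal P. \tag{3.1}$$

Put

$$|g|=\inf_{\theta\in\Theta}D(\theta,h_g(\theta)),\qquad G_1=\Bigl\{g\in G:\lim_{m\to\infty}|g^m|=\infty\Bigr\},$$

$$\Delta(P)=\sup\{P(B):B\in\mathcal B\text{ is fixed pointwise by some }g\in G_1\}.$$

The empty set is allowed as $B$.

3.2. *The two theorems.* These are Theorems 3.1 and 3.2 of Davies and Gather (2005).

**THEOREM 3.1.** *If $G_1\ne\varnothing$, then every equivariant $T$ satisfies, at every $P\in\mathcal P$,*

$$\varepsilon^*(T,P,d,D)\le(1-\Delta(P))/2.$$

**PROOF.** Let $g\in G_1$ fix $B$ pointwise, and let $U$ be the closed $d_{\rm tv}$-ball with center $P$ and radius $r=(1-P(B))/2$. Each power $f=g^m$ is an isometry for $d_{\rm tv}$, so $U^f$ is the ball with center $P^f$ and radius $r$. The two centers agree on the subsets of $B$ and so are at most $2r$ apart. The balls therefore meet, at the midpoint $(P+P^f)/2$. This means that $U$ contains a pair $Q$, $Q^f$, and hence

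$$\operatorname{diam}T(U)\ \ge\ D\bigl(T(Q),h_f(T(Q))\bigr)\ \ge\ |g^m|\ \longrightarrow\ \infty. \tag{3.2}$$

By (2.2), $\varepsilon^*\le r$. Now let $P(B)$ approach $\Delta(P)$. □

**THEOREM 3.2.** *If $G_1\neq\varnothing$, then every equivariant $T$ satisfies, at every sample $\mathbf x$ at which it is defined,*

$$\operatorname{fsbp}(T,\mathbf x,D)\le\Bigl\lfloor\frac{n-n\Delta(P_n)+1}{2}\Bigr\rfloor\Big/n.$$

**PROOF.** Put $\ell=n-n\Delta(P_n)$. As $P_n$ takes finitely many values, some $g\in G_1$ fixes all but $\ell$ of the observations. Let $U$ be the closed Hamming ball with center $\mathbf x$ and radius $k=\lfloor(\ell+1)/2\rfloor$. Each power of $g$, acting coordinatewise, is an isometry which moves the center by at most $\ell\le2k$. So $U$ meets its image, at a sample in which at most $k$ of the differing entries come from each center. Either $T$ is undefined somewhere on $U$, or (3.2) applies. Both are impossible for $k=0$, and both mean breakdown. □

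## 4. Examples.

4.1. *Location.* For translations of $\mathbb R^p$ with the Euclidean metric, $|g|$ is the length of the translation. No element of $G_1$ has a fixed point, so $\Delta(P)=0$ and the bound is $1/2$.

The proof also bounds the bias before breakdown. For any group and any $f\in G$, the $d_{\rm tv}$-ball $U$ about $P$ of radius $d_{\rm tv}(P,P^f)/2$ meets $U^f$. Hence $\operatorname{diam}T(U)\ge|f|$ and

$$\sup_{Q\in U}D(T(P),T(Q))\ge|f|/2.$$

If $P=N(0,1)$ and $f$ is the shift by $a>0$, the radius is $r=\Phi(a/2)-1/2$ and the bound is $\Phi^{-1}(1/2+r)$. This is the maximum bias of the median on $U$, so we recover its classical minimax property.

4.2. *Scatter.* Let $G$ consist of the nonsingular affine maps $g(x)=Ax+b$ of $\mathbb R^p$. On positive definite matrices put $h_g(\sigma)=A\sigma A^t$ and $D(\sigma_1,\sigma_2)=|\log\det(\sigma_1\sigma_2^{-1})|$. Then $G_1$ consists of the maps with $|\det A|\ne1$. The fixed points of such a map lie in a hyperplane, and every hyperplane is fixed pointwise by one of them. So $\Delta(P)$ is the supremum of the masses of hyperplanes, and we obtain the bound of Davies (1993).

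## 5. The overlap is necessary.

One might hope for a proof which dispenses with the pair $Q$, $Q^f$. In the location and regression problems, however, the existence of such pairs is equivalent to the conclusion.

**PROPOSITION 5.1.** *Let $\Theta=\mathbb R^p$ with the Euclidean metric, let each $h_g$ be a translation, and suppose that an equivariant functional $T_0$ exists. Then all equivariant functionals are unbounded on a set $U\subset\mathcal P$ if and only if*

$$c=\sup\{|f|:f\in G,\ U\cap U^f\ne\varnothing\}=\infty.$$

**PROOF.** Sufficiency follows as in (3.2). Suppose that $c<\infty$. Choose one distribution from each $G$-orbit, taking it in $U$ whenever the orbit meets $U$, and let $R_Q$ be the one chosen from the orbit of $Q$. Since $R_Q$ is constant on orbits, $T(Q)=T_0(Q)-T_0(R_Q)$ is equivariant. If $Q\in U$, then $R_Q\in U$ and $Q=R_Q^f$ for some $f$. Thus $Q\in U\cap U^f$ and $\|T(Q)\|=|f|\le c$. □

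## 6. Final remarks.

6.1. *What has been simplified.* The proof of Davies and Gather (2005) is already short, and ours has the same underlying mechanism. When written out, our midpoint is their contaminated distribution, and Proposition 5.1 explains why some common ground is inevitable.

The saving lies in what has to be constructed and checked. The splitting of $P$, the reassembly of its parts, the calculation of the inverse image of the result and the two distance estimates are replaced by the standard inequality (2.2) and one observation: $P$ and $P^f$ agree on $B$. Each part of the bound then has its own source. The number $1-P(B)$ limits how far the center can move, and the factor $1/2$ converts a distance between centers into a radius. Moreover, the finite-sample theorem needs only a change of metric.

We have made this comparison in detail with the 2005 proof and with that of Bonnet-Weill, Tacchi-Bénard and Zaupa (2026). For Davies and Gather (2002, 2007) and Müller (2013) we rely on the authors' summaries.

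6.2. *Nondegeneracy.* Davies and Gather (2005) do not define this term, and the normalized moving part of $P$ in their proof can be a point mass. Suppose that (2.1) is granted only for $R,Q_1,Q_2\in\mathcal P$. Suppose also that degeneracy means, as usual, concentration on a set from some given class, such as points or hyperplanes. Then any probability measure which dominates a positive multiple of a member of $\mathcal P$ belongs to $\mathcal P$, and (2.2) still holds.

To see this, take $P,Q\in\mathcal P$ and $0<t<1$, and put $M=(P+Q)/2$ and $\mu=t(P\wedge M)$. We have

$$\mu\ge tP/2,\qquad P-\mu\ge(1-t)P,\qquad M-\mu\ge(1-t)M,$$

so these three measures belong to $\mathcal P$ after normalization. By (2.1), $d(P,M)\le1-t(1-d_{\rm tv}(P,M))$, and letting $t\uparrow1$ gives $d(P,M)\le d_{\rm tv}(P,Q)/2$. The same bound holds for $d(M,Q)$, and adding the two proves (2.2). The proofs of Section 3 therefore stand unchanged under either reading.
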